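\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{thm*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\dist}{\mathbf d}
\newcommand{\ma}{\mathbf a}
\newcommand{\mb}{\mathbf b}
\newcommand{\mc}{\mathbf c}
\newcommand{\mz}{\mathbf z}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\oPhi}{\overline{\Phi}}
\newcommand{\oQ}{\overline{Q}}

\begin{document}

\title[The exact $L^p$-distance to autonomous diffeomorphisms]
{Quasimorphisms of small defect and the exact $L^p$-distance to autonomous Hamiltonian diffeomorphisms of surfaces}
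\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{groups of Hamiltonian diffeomorphisms, quasimorphisms, $L^p$-metrics, Dehn twists, topological entropy}

\begin{abstract}
On the Hamiltonian group of every compact oriented surface we construct $L^p$-Lipschitz homogeneous quasimorphisms which vanish on autonomous diffeomorphisms and have, up to a bounded factor, any prescribed ratio of defect to Lipschitz constant. We deduce a sharp form of the non-density of autonomous diffeomorphisms. For all $k\geq1$, $r>0$ and $1\leq p\leq\infty$, the supremum, over the $L^p$-ball of radius $r$ about the identity, of the distance to the products of $k$ autonomous diffeomorphisms is exactly $r$. We also show that products of $k+1$ autonomous diffeomorphisms can lie arbitrarily far from all products of $k$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\G$ be the group of Hamiltonian diffeomorphisms of a compact oriented surface, let $\A\subset\G$ be the set of autonomous ones, and let $\A^k$ be the set of products of $k$ elements of $\A$. The sets $\A^k$ exhaust $\G$. How well one of them approximates $\G$ is a question that goes back to L.~Polterovich.

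For the $L^p$-metric $\dist_p$ the first answer is due to Brandenbursky and Shelukhin \cite{BS}. In genus zero with $p>2$, and in genus at least two with $p\geq1$, they found an infinite-dimensional space of $L^p$-Lipschitz homogeneous quasimorphisms vanishing on $\A$. They concluded that $\dist_p(\,\cdot\,,\A^k)$ is unbounded. The restrictions on the genus and on $p$ were removed in \cite{BS2,BMS}. The strongest statement known to us is that of Brandenbursky, Marcinkowski and Shelukhin \cite[Corollary 3]{BMS}, which relies on \cite{BM}: on every compact oriented surface there are arbitrarily large $L^1$-balls containing no product of $k$ diffeomorphisms of zero entropy. See \cite{Br1,Br2} for recent work on entropy bounds, and \cite{PS1,Kh,PS2} for the distance to $\A$ in Hofer's metric.

These are large-scale results. A quasimorphism with Lipschitz constant $1$ and defect $D$ gives no information on $\A^k$ inside the ball of radius $kD$, and the works above do not control $D$. In this paper we control it, and we obtain the exact formula
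\begin{equation}\label{eq:main}
\sup\{\dist_p(f,\A^k)\;:\;\|f\|_p\leq r\}=r
\end{equation}
for every compact oriented surface, every $k\geq1$, every $r>0$ and every $1\leq p\leq\infty$. In the worst case, then, $\A^k$ approximates a ball no better than the single point $\Id$ does, however small the ball and however large $k$. The formula persists when $\A$ is enlarged by all commutators and all diffeomorphisms of entropy below a given bound. We also prove that $\A^k$ is not coarsely dense even in $\A^{k+1}$.

Our quasimorphisms are averages over configuration spaces, as in the construction of Gambaudo and Ghys \cite{GG} in the isotopy-free form of \cite{BM}. The new point is uniformity in the number of points. We follow one distinguished point among $m$ others and count, with signs, the twists of size at least $L$ about curves enclosing the distinguished point and exactly one other. The defect of this count is bounded by an absolute constant, while its Lipschitz constant is of order $\sqrt m/L$. Varying $m$ and $L$ gives every scale.

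Several ingredients have well-known models. Arcs issuing from one puncture, and their cyclic order, are used in the study of the ray and loop graphs \cite{Ba,BW}. Our twisting coordinates are signed annular projections \cite{MM}, and Lemma \ref{L:twist}(d) is a case of Behrstock's inequality \cite{Be}. Its use for a family of pairwise crossing curves follows \cite{BBF}. The count combines the counting quasimorphisms of \cite{EF} with the chains of thick walls of \cite{PSZ}. We prove all that we need from this circle of ideas, since the constants must not depend on $m$.

\subsection{Preliminaries}

\subsubsection{Autonomous diffeomorphisms and entropy}
Throughout, $\Sigma$ is a compact connected oriented surface with a Riemannian metric and an area form $\omega$ of total area one. All maps are $C^\infty$, Hamiltonians vanish near $\partial\Sigma$, and $\G=\Ham(\Sigma)$. An element of $\G$ is \emph{autonomous} if some time-independent Hamiltonian generates it. Since $\Id\in\A$, we have $\A^k\subset\A^{k+1}$.

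We write $\htop$ for topological entropy, with natural logarithms, and use three standard facts. First, $\htop$ vanishes on $\A$ \cite{Young}. Second, $\htop(f)\leq2\log\max\|Df\|$ for $f\in\G$. Third, by Yomdin's theorem \cite{Yomdin}, every smooth compact arc $a\subset\Sigma$ satisfies
\begin{equation}\label{eq:yomdin}
\limsup_{n\to\infty}\tfrac1n\log\operatorname{length}(f^na)\leq\htop(f).
\end{equation}

\subsubsection{The $L^p$-metric}
Let $1\leq p\leq\infty$. A path in $\G$ generated by vector fields $V_t$ has length $l_p=\int_0^1\|V_t\|_{L^p(\omega)}\,dt$. The norm $\|f\|_p$ is the infimum of the lengths of paths from $\Id$ to $f$, and $\dist_p(f,g)=\|fg^{-1}\|_p$ is a right-invariant metric. We have $\|f\|_1\leq\|f\|_p\leq\|f\|_\infty$.

\subsubsection{Quasimorphisms}
The \emph{defect} of $\psi\colon\G\to\R$ is
\[
D_\psi=\sup_{f,g}|\psi(fg)-\psi(f)-\psi(g)|.
\]
If it is finite, $\psi$ is a \emph{quasimorphism}. It is \emph{homogeneous} if $\psi(f^n)=n\psi(f)$ for all $n\in\Z$. In that case it is conjugation invariant, and so $|\psi|\leq D_\psi$ on commutators. The homogenization $\overline\psi(f)=\lim\psi(f^n)/n$ of a quasimorphism is homogeneous and satisfies $|\overline\psi-\psi|\leq D_\psi$; see \cite{Cal}. We put
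\[
\Lip_p(\psi)=\sup_{f\neq\Id}|\psi(f)|/\|f\|_p,
\]
so that $|\psi(f)-\psi(g)|\leq\Lip_p(\psi)\,\dist_p(f,g)+D_\psi$. If $\psi$ vanishes on $\A$, then $|\psi|\leq(k-1)D_\psi$ on $\A^k$, and hence
\begin{equation}\label{eq:basic}
\Lip_p(\psi)\,\dist_p(f,\A^k)\geq|\psi(f)|-kD_\psi .
\end{equation}

\subsection{Main results}
Everything follows from one technical theorem.

\begin{thm*}\label{T:main}
There is a constant $C\geq1$, depending only on $\Sigma$, $\omega$ and the metric, with the following property. For every $s>0$ there are a homogeneous quasimorphism $\psi_s\colon\G\to\R$ and diffeomorphisms $g_s,h_s\in\A$ such that
\begin{itemize}
\item[(i)] $|\psi_s(f)|\leq\|f\|_1$ for all $f\in\G$;
\item[(ii)] $D_{\psi_s}\leq Cs$;
\item[(iii)] $|\psi_s(f)|\leq Cs\,\htop(f)$ for all $f\in\G$, and in particular $\psi_s$ vanishes on $\A$;
\item[(iv)] $\|g_s\|_\infty\leq Cs$, $\|h_s\|_\infty\leq Cs$ and $\psi_s(g_sh_s)\geq s/C$.
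\end{itemize}
\end{thm*}

\begin{rem*}
It follows that $1/(2C^2)\leq\Lip_p(\psi_s)\leq1$ for all $p$, and that $s/C\leq D_{\psi_s}\leq Cs$. Hofer-Lipschitz quasimorphisms of small defect are known on the sphere from link spectral invariants \cite{CHMSS}, but those do not vanish on $\A$.
\end{rem*}

The first consequence directly strengthens \cite[Theorem 1]{BS}.

\begin{cor}\label{C:space}
For every $\epsilon>0$ there is an infinite-dimensional space of $L^1$-Lipschitz homogeneous quasimorphisms on $\G$, each of which vanishes on $\A$ and satisfies $D_\psi\leq\epsilon\Lip_p(\psi)$ for all $1\leq p\leq\infty$.
\end{cor}

\begin{proof}
Put $\kappa=1/(2C^2)$ and fix $M\geq2$ with $(1+C^2)/(M-1)\leq\kappa/2$. For $j\geq1$ let $s_j=\epsilon\kappa M^{-2j}/(2C)$ and $f_j=g_{s_j}h_{s_j}$, and set $a_{ij}=\psi_{s_i}(f_j)/\|f_j\|_\infty$. Then $a_{jj}\geq\kappa$ and $|a_{ij}|\leq1$. Since $f_j\in\A^2$ and $\|f_j\|_\infty\geq s_j/C$, also $|a_{ij}|\leq C^2s_i/s_j=C^2M^{2j-2i}$.

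Given a finite sum $\psi=\sum c_i\psi_{s_i}$, choose $j$ maximizing $|c_j|M^{-j}$, and call the maximum $\lambda$. Evaluating at $f_j$ gives
\[
\Lip_\infty(\psi)\geq|c_j|\Big(\kappa-\sum_{i<j}M^{i-j}-C^2\sum_{i>j}M^{j-i}\Big)\geq\frac{\kappa\lambda}2 .
\]
So the $\psi_{s_i}$ are linearly independent, and
\[
D_\psi\leq\sum_i\lambda M^i\,Cs_i\leq\epsilon\kappa\lambda/2\leq\epsilon\Lip_\infty(\psi)\leq\epsilon\Lip_p(\psi).\qedhere
\]
\end{proof}

Next comes the main result of the paper. Fix $E\geq0$, and let $\cB\supset\A$ consist of all commutators in $\G$ and all $f\in\G$ with $\htop(f)\leq E$. Let $\cB^k$ be the set of products of $k$ elements of $\cB$.

\begin{cor}\label{C:exact}
Let $1\leq p\leq\infty$, $k\geq1$, $r>0$, $\epsilon>0$ and $f_0\in\G$. Then there is $u\in\G$ with $\|u\|_p\leq r$ such that
\[
\dist_p(u^nf_0,\cB^k)\geq n(r-\epsilon)\qquad\text{for all }n\geq1 .
\]
In particular \eqref{eq:main} holds, both for $\A^k$ and for $\cB^k$.
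\end{cor}

\begin{proof}
Let $0<\eta<1$ and put $\psi=\psi_s/\Lip_p(\psi_s)$, so that $\Lip_p(\psi)=1$. For small $s$ we have $D_\psi\leq\eta$ and $|\psi|\leq\eta$ on $\cB$. Hence $|\psi|\leq2k\eta$ on $\cB^k$.

By the definition of $\Lip_p$ there are $f\in\G$ and a path from $\Id$ to $f$, of length $\Lambda>0$, with $\psi(f)\geq(1-\eta)\Lambda$. Concatenating $N$ right translates of this path, we join $\Id$ to $f^N$ by a path of length $N\Lambda$. Cut it into $J=\lceil N\Lambda/r\rceil$ pieces of length at most $r$. This gives $f^N=u_J\cdots u_1$ with $\|u_i\|_p\leq r$, and
\[
\sum_{i=1}^J\psi(u_i)\geq N(1-\eta)\Lambda-J\eta .
\]
For large $N$, one of the factors $u$ therefore satisfies $\psi(u)\geq(1-\eta)r-2\eta$.

Replace $u$ by $u^{-1}$ if necessary, so that $\psi(u)\psi(f_0)\geq0$. Then every $b\in\cB^k$ satisfies
\[
\dist_p(u^nf_0,b)\geq|\psi(u^nf_0)|-|\psi(b)|-\eta\geq n\big((1-\eta)r-2\eta\big)-(2k+2)\eta .
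\]
For small $\eta$ this is at least $n(r-\epsilon)$ for all $n\geq1$. Taking $f_0=\Id$ and $n=1$ gives the lower bound in \eqref{eq:main}. The upper bound holds because $\Id\in\A^k\subset\cB^k$.
\end{proof}

\begin{rem*}
Consequently every $L^p$-ball of radius $r$ contains, for each $\rho<r/2$, a ball of radius $\rho$ disjoint from $\cB^k$. In particular $\A^k$ and $\cB^k$ are nowhere dense. So the autonomous norm, the commutator length and the topological entropy all exceed any given bound on an $L^p$-open and dense subset of $\G$.
\end{rem*}

Large values of $s$ separate the sets $\A^k$ from one another.

\begin{cor}\label{C:hierarchy}
There is $c>0$ such that for all $1\leq p\leq\infty$, $1\leq k<l$ and $r>0$, some $f\in\A^l$ satisfies
\[
\|f\|_p\leq r,\qquad \dist_p(f,\A^k)\geq c\,\frac{l-k}{l}\,r .
\]
In particular the Hausdorff distance between $\A^k$ and $\A^{k+1}$ is infinite for every $k$.
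\end{cor}

\begin{proof}
Put $n=\lceil2C^2\rceil l$, $s=r/(4Cn)$ and $F=(g_sh_s)^n$. Then $F$ is a product of $2n$ autonomous factors whose norms add up to at most $r/2$. By \eqref{eq:basic},
\[
\dist_p(F,\A^k)\geq ns/C-kCs\geq r/(8C^2).
\]
Group the factors into $J\leq3n/(l-k)$ consecutive blocks $b_1,\dots,b_J\in\A^{l-k}$, and put $\delta=r/(16C^2J)$.

Suppose that every $f\in\A^l$ with $\|f\|_p\leq r$ has $\dist_p(f,\A^k)<\delta$. Starting with $a_0=\Id$, we construct $a_j\in\A^k$ with $\dist_p(a_j,b_1\cdots b_j)\leq j\delta$. By right invariance, $a_{j-1}b_j\in\A^l$ lies within $(j-1)\delta$ of $b_1\cdots b_j$. Its norm is thus at most $r/2+J\delta\leq r$, and we may choose $a_j\in\A^k$ within $\delta$ of it. In the end $\dist_p(F,\A^k)\leq J\delta=r/(16C^2)$, a contradiction. Since $\delta\geq cr(l-k)/l$ with $c$ depending only on $C$, the corollary follows.
\end{proof}

\begin{rem*}
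We do not know whether \eqref{eq:main} remains true when $f$ is restricted to $\A^{k+1}$. The factor $(l-k)/l$ is the most that \eqref{eq:basic} can give. Indeed, if $\Lip_p(\psi)=1$ and $f\in\A^l$, then $|\psi(f)|\leq\min(\|f\|_p,lD_\psi)$, and so $|\psi(f)|-kD_\psi\leq\|f\|_p(l-k)/l$.
\end{rem*}

\begin{rem*}
Our examples are invisible to Hofer's metric. For $s\leq1$, the maps $g_s,h_s$ constructed below are generated by Hamiltonians of oscillation $O(s^2)$. Let $f=(g_sh_s)^n$ with $n=\lfloor r/(2Cs)\rfloor$, and let $s\to0$. Then $\|f\|_\infty\leq r$ and $\dist_1(f,\A^k)\geq r/(2C^2)-o(1)$, while the Hofer norm of $f$ tends to zero.
\end{rem*}

\section{Proof of the main technical result}

If $\partial\Sigma\neq\emptyset$, embed $\Sigma$ in a closed surface, extend the metric and the area form, and extend diffeomorphisms by the identity. Autonomy and entropy are unaffected, and lengths of paths change only through the normalization of the area. We may therefore assume that $\Sigma$ is closed, provided that the Hamiltonians of $g_s$ and $h_s$ are supported in a prescribed disc.

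Fix integers $m\geq4$ and $L\geq12$. From now on $C$ and $c$ denote positive constants which may change from line to line. They never depend on $m$, $L$ or the diffeomorphisms under consideration.

\subsection{Quasimorphism construction}

\subsubsection{Twisting of arcs}
Let $X$ be the space of tuples $x=(x_0,\dots,x_m)$ of distinct points of $\Sigma$. Fix $x\in X$ and put $\Sigma_x=\Sigma\setminus\{x_0,\dots,x_m\}$. An \emph{arc} is an isotopy class of embedded paths from $x_0$ to one of $x_1,\dots,x_m$, with interior in $\Sigma_x$. We write $\iota$ for the geometric intersection number in $\Sigma_x$. For an arc $e$, let $c_e$ be the boundary of a regular neighborhood of $e$, and let $T_e$ be the Dehn twist about $c_e$. We refer to \cite{FM} for background.

Give $\Sigma_x$ a complete hyperbolic metric of finite area, and represent arcs and essential curves by geodesics. These realize $\iota$. Identify the universal cover with the upper half-plane, respecting orientation, so that $\infty$ lies over $x_0$ and has stabilizer generated by $z\mapsto z+1$. The lifts of arcs which start at $\infty$ are vertical lines. Their feet embed the set of arcs in $\R/\Z$ and give it a cyclic order.

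Fix an arc $e$. The curve $c_e$ bounds a pair of pants $\Delta_e\supset e$ with two cusps. Every arc $a\neq e$ leaves $\Delta_e$. Up to homotopy there is only one simple path in $\Delta_e$ from $x_0$ to $c_e$, if its endpoint may slide along $c_e$. Hence there is a lift $\tilde c$ of $c_e$ such that each arc $a\neq e$ has exactly one lift $\tilde a$ which starts at $\infty$ and leaves the lifted pair of pants through $\tilde c$. Let $I\subset\R$ be the open interval under $\tilde c$. It lies between the feet of two consecutive lifts of $e$.

Let $\gamma$ be the generator of the stabilizer of $\tilde c$ which moves the points of $I$ to the right. Choose an increasing homeomorphism $\tau\colon I\to\R$ with $\tau\circ\gamma=\tau+1$, and set
\[
t_e(a)=\tau(\text{foot of }\tilde a),\qquad a\neq e .
\]
Thus $t_e$ is strictly increasing for the linear order obtained by cutting the cyclic order at $e$.

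The action of the fundamental group on the circle at infinity does not depend on the metric. So different choices replace $t_e$ by $\chi\circ t_e$, where $\chi$ is an increasing homeomorphism of $\R$ commuting with the unit translation. For the same reason, if $f$ is an orientation-preserving diffeomorphism of $\Sigma$, then
\begin{equation}\label{eq:natural}
t_{fe}(fa)=\chi(t_e(a))
\end{equation}
for such a $\chi$, where the left side refers to the configuration $fx$. In particular, inequalities $t_e(b)-t_e(a)\geq n$ with $n\in\Z$ are preserved by $f$.

\begin{lem}\label{L:twist}
Let $a$ and $b$ be arcs different from $e$.
\begin{itemize}
\item[(a)] If $\lambda$ is a simple closed curve with $\iota(\lambda,c_e)>0$, then
\[|t_e(a)-t_e(b)|\leq\iota(a,\lambda)+\iota(b,\lambda)+2.\]
\item[(b)] We have $\iota(a,c_e)>\iota(a,e)$ and
\[\iota(a,b)\geq\big(|t_e(a)-t_e(b)|-2\big)\,\iota(a,c_e).\]
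In particular $|t_e(a)-t_e(b)|\leq\iota(a,b)+2$.
\item[(c)] Let $T$ be a product of powers of Dehn twists about disjoint curves, each having zero intersection number with $c_e$. Let $K$ be the total exponent of the curves isotopic to $c_e$. Then $Te=e$ and $|t_e(Ta)-t_e(a)-K|<1$.
\item[(d)] If $e'\neq e$ and $a\neq e'$, then $|t_e(a)-t_e(e')|\leq3$ or $|t_{e'}(a)-t_{e'}(e)|\leq3$.
\end{itemize}
\end{lem}

Part (c) also fixes our convention for the direction of a positive twist.

\begin{proof}
Let $\lambda$ be a simple geodesic, either closed or an arc. Its lifts crossing $\tilde c$ are pairwise disjoint and form $\iota(\lambda,c_e)$ orbits under $\gamma$. Consider one orbit $\lambda_j=\gamma^j\lambda_0$, $j\in\Z$. Each $\lambda_j$ has one endpoint $\eta_j$ in $I$ and one endpoint $\eta_j'$ in the complementary interval of the circle at infinity. Index the orbit so that $\infty$ equals $\eta_0'$ or lies strictly between $\eta_0'$ and $\eta_1'$, and put $\tau_0=\tau(\eta_0)$.

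The line $\tilde b$ crosses $\lambda_j$ if $j\geq1$ and $\tau_0+j<t_e(b)$. It also does so if $j\leq-1$ and $\tau_0+j>t_e(b)$. Hence
\begin{equation}\label{eq:cross}
\tilde b\text{ crosses at least }|t_e(b)-\tau_0|-1\text{ members of the orbit.}
\end{equation}
Since $\tilde b$ projects injectively to $b$, distinct crossings give distinct points of $b\cap\lambda$.

(a) Apply \eqref{eq:cross} to $a$ and to $b$, using one orbit.

(b) Take $\lambda=a$. Since $\tilde a$ crosses no lift of $a$, statement \eqref{eq:cross} gives $|t_e(a)-\tau_0|\leq1$ for each of the $\iota(a,c_e)$ orbits. So $\tilde b$ crosses at least $|t_e(a)-t_e(b)|-2$ members of each orbit, which proves the displayed inequality. A component of $a\cap\Delta_e$ crosses $e$ once if both its ends lie on $c_e$, and misses $e$ otherwise. As the initial component is of the second kind, $\iota(a,c_e)\geq2\iota(a,e)+1$.

(c) Discard inessential and peripheral curves, merge parallel ones, and include $c_e$ among the curves, with exponent $K$. Represent $T$ by a map supported in thin collars of the corresponding geodesics. Clearly $Te=e$. Take the lift of $T$ which, away from the collars, is the identity on the lifted pair of pants. It commutes with $\gamma$, preserves $I$, and sends the foot of $\tilde a$ to the foot of $\widetilde{Ta}$.

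On the component of the complement of the lifted collars lying just across $\tilde c$, this lift equals $\gamma^K$. That component covers a subsurface of negative Euler characteristic, so it has limit points in $I$. In the coordinate $\tau$ we thus get an increasing homeomorphism of $\R$ which commutes with the unit translation and moves some point by exactly $K$. Such a map moves every point by an amount in $(K-1,K+1)$.

(d) Suppose that $t_e(a)<t_e(e')-3$; the case $t_e(a)>t_e(e')+3$ is symmetric. Take an arc $w_0\neq e$ disjoint from $e$. By (c), some $w=T_e^nw_0$ satisfies $t_e(e')-3<t_e(w)<t_e(e')$, and $w$ is still disjoint from $e$. The arcs $e,a,w,e'$ occur in this cyclic order. Cutting at $e'$ and using (b), we get
\[t_{e'}(e)<t_{e'}(a)<t_{e'}(w)\leq t_{e'}(e)+2.\qedhere\]
\end{proof}

\subsubsection{Counting large twists}
A \emph{marking} is an ordered pair $\ma=(a_1,a_2)$ of distinct arcs. Let $M_x$ be the set of markings. Put $t_e(\ma)=t_e(a_1)$ if $a_1\neq e$, and $t_e(\ma)=t_e(a_2)$ if $a_1=e$. For all $e\neq e'$ and all $\ma\in M_x$ we then have
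\begin{equation}\label{eq:behrstock}
|t_e(\ma)-t_e(e')|\leq3\quad\text{or}\quad|t_{e'}(\ma)-t_{e'}(e)|\leq3 .
\end{equation}
This is Lemma \ref{L:twist}(d) if $a_1\notin\{e,e'\}$, and it is trivial otherwise.

A \emph{wall} is a pair $W=(e,\sigma)$, where $\sigma\in\R$ and $e$ is an arc, called the \emph{label} of $W$. Its two sides are
\[
W^-=\{\ma:t_e(\ma)\leq\sigma\},\qquad W^+=\{\ma:t_e(\ma)\geq\sigma+L\}.
\]
For $W=(e,\sigma)$ and $U=(e',\sigma')$, write $W<U$ if $e\neq e'$ and $W^+\cup U^-=M_x$. In that case $W^-\subset U^-$ and $U^+\subset W^+$. Moreover,
\begin{equation}\label{eq:necessary}
W<U\ \Longrightarrow\ t_e(e')\geq\sigma+L\ \text{ and }\ t_{e'}(e)\leq\sigma'.
\end{equation}
Indeed, by Lemma \ref{L:twist}(c) there is a marking with first arc $e$ outside $W^+$. It lies in $U^-$, which gives the second inequality. The first is symmetric. Conversely, \eqref{eq:behrstock} shows that for $e\neq e'$,
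\begin{equation}\label{eq:sufficient}
t_e(e')\geq\sigma+L+3\ \text{ and }\ t_{e'}(e)\leq\sigma'-3\ \Longrightarrow\ W<U .
\end{equation}

A \emph{chain from $\ma$ to $\mb$} is a sequence of walls $W_1<\dots<W_n$ with $\ma\in W_i^-$ and $\mb\in W_i^+$ for all $i$. Let $N(\ma,\mb)\geq0$ be the supremum of the lengths of such chains. It is finite by part (a) of the next lemma. Put
\[
q_x(\ma,\mb)=N(\ma,\mb)-N(\mb,\ma).
\]
Since $L$ is an integer, \eqref{eq:natural} shows that these numbers are independent of all choices, and that $q_{fx}(f\ma,f\mb)=q_x(\ma,\mb)$ for $f\in\G$.

\begin{lem}\label{L:count}
Let $\ma,\mb,\mc$ be markings.
\begin{itemize}
\item[(a)] $N(\ma,\mb)\leq2+\log(1+\iota(a_1,b_1))$.
\item[(b)] Suppose that $\ma=\ma^0,\ma^1,\dots,\ma^n=\mb$ are markings with $t_e(\ma^i)-t_e(\ma^{i-1})\leq6$ for all $e$ and $i$. Then $N(\ma,\mb)\leq12n/L$.
\item[(c)] $|q_x(\ma,\mb)+q_x(\mb,\mc)+q_x(\mc,\ma)|\leq15$.
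\end{itemize}
\end{lem}

\begin{proof}
(a) Let $W_i=(e_i,\sigma_i)$, $1\leq i\leq n$, be a chain from $\ma$ to $\mb$ with $n\geq3$. For $i\geq2$ we have $a_1\neq e_i$, since otherwise \eqref{eq:necessary} would put $\ma$ in $W_{i-1}^+$. Likewise $b_1\neq e_{n-1}$. For $2\leq i\leq n-1$, \eqref{eq:necessary} gives $t_{e_i}(e_{i+1})-t_{e_i}(a_1)\geq L$. So by Lemma \ref{L:twist}(b),
\[
\iota(a_1,c_{e_{i+1}})>\iota(a_1,e_{i+1})\geq(L-2)\,\iota(a_1,c_{e_i}).
\]
In the same way $\iota(a_1,b_1)\geq(L-2)\,\iota(a_1,c_{e_{n-1}})$. As $\iota(a_1,c_{e_2})\geq1$, we obtain $\iota(a_1,b_1)\geq(L-2)^{n-2}$.

(b) Let $W_1<\dots<W_N$ be a chain from $\ma$ to $\mb$. Let $u_j$ be the last index with $\ma^{u_j}\in W_j^-$, and let $v_j$ be the first later index with $\ma^{v_j}\in W_j^+$. Then $v_j-u_j\geq L/6$. The marking $\ma^{v_j-1}$ is not in $W_j^+$, so it is in $W_{j+1}^-$, and hence $u_{j+1}\geq v_j-1$. It follows that $n\geq N(L/6-1)\geq NL/12$.

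(c) Let $N(\ma|\mb\mc)$ be the maximal length of a chain whose walls all have $\ma$ on the negative side and both $\mb$ and $\mc$ on the positive side. Define $N(\ma\mc|\mb)$ similarly. We claim that
\begin{equation}\label{eq:tripod}
-4\leq N(\ma,\mb)-N(\ma|\mb\mc)-N(\ma\mc|\mb)\leq1 .
\end{equation}
This suffices. Summing \eqref{eq:tripod} over the three pairs $(\ma,\mb),(\mb,\mc),(\mc,\ma)$, or over the three reversed pairs, produces the same six terms of the new kind.

For the upper bound, take a chain from $\ma$ to $\mb$. Let $j$ be the last index with $\mc\in W_j^+$, or $j=0$ if there is none. Then $\mc\in W_i^+$ for $i\leq j$ and $\mc\in W_i^-$ for $i\geq j+2$, as required.

For the lower bound, consider first two walls $W=(e,\sigma)$ and $U=(e',\sigma')$ with $e\neq e'$ and
\[\ma\in W^-,\quad\mb,\mc\in W^+,\qquad\ma,\mc\in U^-,\quad\mb\in U^+.\]
We show that $W^-\cap U^+=\emptyset$. Say that a marking is \emph{near $e'$} if it satisfies the first inequality in \eqref{eq:behrstock}, and \emph{near $e$} if it satisfies the second. Suppose that $\mb$ is near $e$. Since $L>6$, neither $\ma$ nor $\mc$ is near $e$, so both are near $e'$. This contradicts $t_e(\mc)-t_e(\ma)\geq L$. Hence $\mb$ is near $e'$, and $t_e(e')\geq\sigma+L-3$. It follows that no $\mz\in W^-$ is near $e'$, so all of them, including $\ma$, are near $e$. Thus $t_{e'}(\mz)\leq t_{e'}(\ma)+6<\sigma'+L$, that is, $\mz\notin U^+$.

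Now let $W_1<\dots<W_n$ and $U_1<\dots<U_l$ realize $N(\ma|\mb\mc)$ and $N(\ma\mc|\mb)$. Both are chains from $\ma$ to $\mb$, so we may assume $n\geq4$ and $l\geq2$. Consecutive labels in a chain differ. So we can choose $i\in\{n,n-1\}$ such that $W_i$ and $U_1$ have different labels, and then $j\in\{i-1,i-2\}$ such that $W_j$ and $U_2$ have different labels. By the previous paragraph,
\[
M_x\setminus W_j^+\subset W_i^-\subset M_x\setminus U_1^+\subset U_2^- .
\]
Hence $W_1<\dots<W_j<U_2<\dots<U_l$ is a chain from $\ma$ to $\mb$ of length at least $n+l-4$.
\end{proof}

\subsubsection{Averaging}
Represent $\Sigma$ as a convex Euclidean polygon $P$ with sides glued in pairs by isometries. We use a regular $4g$-gon in genus $g\geq1$ and a square in genus zero. Choose the identification to be smooth away from the vertices and such that the flat metric is bi-Lipschitz equivalent to the given one. Then $\omega$ is comparable to the Euclidean area. After composing with a diffeomorphism of $\Sigma$, we may assume that some square $P_0\subset\operatorname{int}P$ lies in the prescribed disc, that $\omega(P_0)\leq1/2$, and that $\omega$ is a constant multiple of the Euclidean area on $P_0$. Let $\Gamma\subset\Sigma$ be the image of $\partial P$. These choices do not depend on $m$ or $L$.

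The group $\G$ acts diagonally on $X$ and preserves the product probability measure $\mu$. Let $Z\subset X$ be the closed null set of configurations having a preimage in $P^{m+1}$ with one of the following coincidences:
\begin{itemize}
\item[(Z1)] $|x_i-x_0|=|x_j-x_0|$ for some $1\leq i<j$;
\item[(Z2)] $x_0,x_i,x_j$ are collinear for some $1\leq i<j$;
\item[(Z3)] $x_i\in\partial P$ for some $i\geq0$.
\end{itemize}
For $x\notin Z$, let $\ma(x)\in M_x$ consist of the straight segments in $P$ from $x_0$ to the nearest and to the second nearest of the other points. For $f\in\G$ and $x,fx\notin Z$, put
\[
Q(f,x)=q_{fx}\big(\ma(fx),f\ma(x)\big).
\]
This function of $x$ is locally constant on an open set of full measure, and it is integrable by Lemma \ref{L:flux} below. Lemma \ref{L:count}(c) gives
\[
|Q(gf,x)-Q(g,fx)-Q(f,x)|\leq15 .
\]
Hence $\Phi(f)=\int_XQ(f,x)\,d\mu$ is a quasimorphism of defect at most $15$. Its homogenization $\oPhi$ satisfies
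\begin{equation}\label{eq:defect}
|\oPhi-\Phi|\leq15,\qquad D_{\oPhi}\leq60 .
\end{equation}
By Kingman's theorem \cite{King}, applied to the subadditive sequence $Q(f^n,x)+15$, the limit $\oQ(f,x)=\lim Q(f^n,x)/n$ exists almost everywhere, and
\[
\oPhi(f)=\int_X\oQ(f,x)\,d\mu .
\]

\subsection{The Lipschitz property}
Bounding $L^p$-lengths from below by average numbers of crossings goes back to \cite{GL}. Here only the crossings which involve the two nearest neighbors of $x_0$ matter.

\begin{lem}\label{L:flux}
If $\{f_t\}$ is a path in $\G$ from $\Id$ to $f$ generated by $V_t$, then
\[
\int_X|Q(f,x)|\,d\mu\leq C\frac{\sqrt m}{L}\int_0^1\Big(\int_\Sigma|V_t|\,\omega+\int_\Gamma|V_t|\Big)dt ,
\]
where $\Gamma$ carries the length measure.
\end{lem}

\begin{proof}
Let $Y$ be a Borel subset of a hypersurface in $X$. The area formula for the map $(t,y)\mapsto f_t^{-1}y$ gives
\begin{equation}\label{eq:area}
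\int_X\#\{t:f_tx\in Y\}\,d\mu=\int_0^1\Big(\int_Y|i_{V_t}\mu|\Big)dt ,
\end{equation}
where $V_t$ also denotes the induced field on $X$. We call the inner integral the \emph{flux} through $Y$.

Call a point of $Z$ \emph{regular} if none of its coordinates is a vertex and each of its preimages in $P^{m+1}$ has exactly one coincidence. The coincidences are given by distinct irreducible polynomials. So the non-regular points lie in finitely many submanifolds of codimension at least two, which almost every trajectory avoids. By \eqref{eq:area}, almost every trajectory $f_tx$ therefore meets $Z$ finitely many times, and only at regular points.

Between these times the marking $f_t^{-1}\ma(f_tx)\in M_x$ is constant. At a meeting time $t_0$, apply $f_{t_0}$ to the markings just before and just after. Their arcs become straight segments of $P$, except that in case (Z2) the second arc may be pushed slightly to one side of the nearest point. Any two of these arcs have intersection number at most one. So by Lemma \ref{L:twist}(b) each $t_e$ changes by at most $3$. Furthermore, the marking can change only if $f_{t_0}x$ lies in one of the following sets.
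\begin{itemize}
\item[$Y_1$:] Two points $x_i,x_j$ are at the same distance from $x_0$, and at most one other point is closer.
\item[$Y_2$:] A point $x_i$ lies on the segment $[x_0,x_j]$, and no other point is closer to $x_0$ than $x_j$.
\item[$Y_3$:] $x_0\in\Gamma$.
\item[$Y_4$:] Some $x_j$, $j\geq1$, has a preimage $y\in\partial P$, and at most one other point is closer to $x_0$ than $y$.
\end{itemize}
If $\nu(x)$ is the number of visits to these sets, then $|Q(f,x)|\leq12\nu(x)/L$ by Lemma \ref{L:count}(b). It remains to bound the four fluxes of a field $V$.

By convexity, a disc of radius $\rho\leq\operatorname{diam}P$ centered in $P$ meets $P$ in area at least $c\rho^2$. So the probability that it contains at most one of $m-2$ independent points is at most $Ce^{-cm\rho^2}$.

Fix $i,j$, and write $x_i-x_0$ and $x_j-x_0$ in polar coordinates $(\rho,\theta)$ and $(\rho',\theta')$. The distribution of $(x_0,x_i,x_j)$ is at most $C\rho\rho'\,dx_0\,d\rho\,d\theta\,d\rho'\,d\theta'$. Put $v=|V(x_0)|+|V(x_i)|+|V(x_j)|$. For fixed polar coordinates we have $\int v\,dx_0\leq C\|V\|_{L^1}$.

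On $Y_1$ we have $\rho=\rho'$ and $|\dot\rho-\dot\rho'|\leq Cv$. Integrating out the other $m-2$ points and summing over $i,j$, we bound the flux through $Y_1$ by
\[
Cm^2\|V\|_{L^1}\int_0^\infty\rho^2e^{-cm\rho^2}d\rho\leq C\sqrt m\,\|V\|_{L^1}.
\]
On $Y_2$ we have $\theta=\theta'$, $\rho<\rho'$ and $|\dot\theta-\dot\theta'|\leq Cv/\rho$. Its flux is at most
\[
Cm^2\|V\|_{L^1}\int_0^\infty\!\!\int_0^{\rho'}\rho'e^{-cm\rho'^2}\,d\rho\,d\rho'\leq C\sqrt m\,\|V\|_{L^1}.
\]
The flux through $Y_3$ is at most $C\int_\Gamma|V|$. The flux through $Y_4$ is at most
\[
Cm\int_{\partial P}|V(y)|\Big(\int_Pe^{-cm|x_0-y|^2}dx_0\Big)dy\leq C\int_\Gamma|V|.\qedhere
\]
\end{proof}

\begin{prop}\label{P:lipschitz}
There is a constant $C_1$, independent of $m$ and $L$, such that $|\oPhi(f)|\leq C_1\frac{\sqrt m}{L}\|f\|_1$ for all $f\in\G$.
\end{prop}

\begin{proof}
Choose functions $H_1,\dots,H_d$ whose Hamiltonian vector fields span every tangent plane of $\Sigma$. For $u\in\R^d$, let $\phi_u$ be the time-one map of $\sum u_iH_i$. On a small closed ball $B$ about $0$, the map $u\mapsto\phi_u(z)$ is a submersion for every $z\in\Sigma$. By compactness, it sends the Lebesgue measure of $B$ to a measure whose density is bounded uniformly in $z$.

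The path $\phi_u^{-1}f_t\phi_u$ is generated by $\phi_u^*V_t$, and $|\phi_u^*V_t|(z)\leq C|V_t|(\phi_uz)$. Therefore
\[
\int_B\int_0^1\Big(\int_\Sigma|\phi_u^*V_t|\,\omega+\int_\Gamma|\phi_u^*V_t|\Big)dt\,du\leq C\,l_1(\{f_t\}).
\]
By Lemma \ref{L:flux}, some $u\in B$ satisfies $|\Phi(\phi_u^{-1}f\phi_u)|\leq C_1\frac{\sqrt m}L\,l_1(\{f_t\})$. Conjugation invariance of $\oPhi$ and \eqref{eq:defect} now give $|\oPhi(f)|\leq C_1\frac{\sqrt m}L\|f\|_1+15$. Apply this to $f^n$, divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{The entropy bound}
We combine recurrence with Yomdin's theorem, as in \cite{BM,Br2}. What matters for us is that the constant does not depend on $m$ or $L$.

\begin{prop}\label{P:entropy}
For every $f\in\G$ and almost every $x\in X$ we have $|\oQ(f,x)|\leq\htop(f)$. In particular $|\oPhi(f)|\leq\htop(f)$.
\end{prop}

\begin{proof}
By Poincar\'e recurrence, for almost every $x$ the orbit of $x$ avoids $Z$, the limit $\oQ(f,x)$ exists, and $f^nx\to x$ along a subsequence. For large $n$ in this subsequence, move each point of $f^nx$ back to the corresponding point of $x$ inside a small disc. This gives a diffeomorphism $k_n$ with $\|Dk_n\|\leq2$, $k_nf^nx=x$ and $k_n\ma(f^nx)=\ma(x)$. Hence
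\[
Q(f^n,x)=q_x\big(\ma(x),k_nf^n\ma(x)\big).
\]
Let $a$ be the first segment of $\ma(x)$. The curve $c_a$ has an annular neighborhood in $\Sigma_x$ foliated by parallel curves. By the coarea inequality, a smooth path $b$ meets one of them at most $C_x\operatorname{length}(b)$ times, where $C_x$ does not depend on $b$. By Lemma \ref{L:twist}(b), it follows that $\iota(a,k_nf^na)\leq2C_x\operatorname{length}(f^na)$. Lemma \ref{L:count}(a) then yields
\[
|Q(f^n,x)|\leq2+\log\big(1+2C_x\operatorname{length}(f^na)\big).
\]
Divide by $n$ and use \eqref{eq:yomdin}.
\end{proof}

\subsection{Non-vanishing}
We evaluate $\oPhi$ on many small copies of a product of two twists. Twists supported in thin annuli serve a similar purpose in \cite{Ish,BM}.

\begin{prop}\label{P:test}
There are $\kappa>0$ and an integer $L_0\geq12$ with the following property. For all $m\geq4$ and $L\geq L_0$ there are $g,h\in\A$, generated by Hamiltonians supported in $P_0$ whose vector fields have length at most $CL/\sqrt m$, such that $\oPhi(gh)\geq\kappa$.
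\end{prop}

\begin{proof}
Divide $P_0$ into $\lceil\sqrt m\rceil^2$ equal squares, and call the open disc inscribed in each of them a \emph{cell}. Identify every cell with $\{|z|<4\}\subset\mathbf C$ by a similarity. In each cell consider the circles $\alpha=\{|z+1|=2\}$ and $\beta=\{|z-1|=2\}$. Put $K=L+7$ and let $0<\delta<1/2$.

Consider the flow which, in every cell, rotates the circle $|z+1|=\rho$ at the rate of $K$ full turns per unit time for $\rho\leq2$, with the rate decreasing to zero at $\rho=2+\delta$. It is generated by a Hamiltonian supported in the cells, and its speed is at most $CL/\sqrt m$. Its time-one map $g$ is the identity off the annuli $2<|z+1|<2+\delta$. We choose the direction of rotation so that $g$ is the $K$-th power of a positive Dehn twist on each annulus. Define $h$ in the same way about the point $1$, and put $f=gh$. With a cut-off of slope at most $CK/\delta$ we have
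\begin{equation}\label{eq:testentropy}
\htop(f)\leq C\log(CL/\delta).
\end{equation}

Let $X_1$ be the set of $x\notin Z$ having no point in the closed annuli. Then $\mu(X\setminus X_1)\leq Cm\delta$. Let $X_2$ be the set of $x$ such that $x_0$ lies in a cell, within $1/4$ of $0$, and this cell contains exactly two other points $y_-$ and $y_+$, which lie within $1/4$ of $-2$ and $2$ respectively. Each cell has area at most $1/(2m)$, and each of the three small discs has area at least $c/m$. Hence
\[
\mu(X_2)\geq m\cdot m(m-1)\Big(\frac cm\Big)^3\Big(1-\frac1{2m}\Big)^{m-2}\geq\kappa
\]
for some $\kappa>0$ independent of $m$, $L$ and $\delta$.

Let $x\in X_1$. Then $g$ and $h$ fix $x$. They act on arcs as the products, over all cells, of the $K$-th powers of the twists about $\alpha$ and about $\beta$ respectively. By Lemma \ref{L:count}(c), for any marking $\mb$,
\begin{equation}\label{eq:fixed}
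\oQ(f,x)=\lim_{n\to\infty}\frac{N(\mb,f^n\mb)-N(f^n\mb,\mb)}n .
\end{equation}

\emph{Negative twists.} Let $\mb$ consist of two straight segments. We claim that $t_e(\mb)-t_e(g\mb)\leq6$ for every arc $e$. If $c_e$ has positive intersection number with one of the circles $\alpha$, this follows from Lemma \ref{L:twist}(a), because the arcs of $\mb$ and of $g\mb$ meet that circle at most twice each. Otherwise it follows from Lemma \ref{L:twist}(c), because the total exponent along $c_e$ is non-negative. The same claim holds for $h$.

Consecutive pairs in the sequence $\mb,\,g\mb,\,gh\mb,\,ghg\mb,\dots,f^n\mb$ are images of $(\mb,g\mb)$ or $(\mb,h\mb)$ under diffeomorphisms. So by \eqref{eq:natural}, Lemma \ref{L:count}(b) applies to the reversed sequence and gives
\begin{equation}\label{eq:negative}
N(f^n\mb,\mb)\leq24n/L .
\end{equation}

\emph{Positive twists.} Let $x\in X_1\cap X_2$, and consider the segments $e=[x_0,y_-]$ and $e'=[x_0,y_+]$. In the cell of $x_0$, the circles $\alpha$ and $\beta$ are isotopic to $c_e$ and $c_{e'}$. By Lemma \ref{L:twist}(c) we have $ge=e$, $he'=e'$ and
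\[
t_e(ge')-t_e(e')\geq L+6,\qquad t_{e'}(he)-t_{e'}(e)\geq L+6 .
\]
Put $e_0=e'$, $e_1=e$ and $e_{i+2}=fe_i$. Then
\[(e_0,e_1,e_2)=(e',e,ge'),\qquad(e_1,e_2,e_3)=g(e,e',he).\]
So by \eqref{eq:natural}, $t_{e_i}(e_{i+1})-t_{e_i}(e_{i-1})\geq L+6$ for all $i\geq1$. By \eqref{eq:sufficient}, the walls $\big(e_i,\,t_{e_i}(e_{i-1})+3\big)$, $1\leq i\leq2n$, form a chain from $\mb=(e_1,e_0)$ to $f^n\mb=(e_{2n+1},e_{2n})$. Thus $N(\mb,f^n\mb)\geq2n$.

Combining this with \eqref{eq:fixed} and \eqref{eq:negative}, we find that $\oQ(f,x)\geq-24/L$ on $X_1$, and that $\oQ(f,x)\geq2-24/L$ on $X_1\cap X_2$. On $X\setminus X_1$ we use Proposition \ref{P:entropy} and \eqref{eq:testentropy}. Altogether,
\[
\oPhi(f)\geq2\kappa-\frac{24}L-Cm\delta\big(2+C\log(CL/\delta)\big).
\]
Take $L_0=\max(12,\lceil48/\kappa\rceil)$. Given $m$ and $L\geq L_0$, choose $\delta$ so small that the last term is at most $\kappa/2$.
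\end{proof}

\subsection{End of the proof of Theorem \ref{T:main}}
Let $s>0$. If $s\leq L_0/2$, take $L=L_0$ and $m=\lceil(L_0/s)^2\rceil$. Otherwise take $m=4$ and $L=\lceil2s\rceil$. In both cases $m\geq4$, $L\geq L_0$ and $s/2\leq L/\sqrt m\leq2s$. Put
\[
\psi_s=\frac{L}{C_1\sqrt m}\,\oPhi ,
\]
and let $g_s,h_s$ be the maps given by Proposition \ref{P:test}. Then (i) is Proposition \ref{P:lipschitz}, (ii) follows from \eqref{eq:defect}, (iii) from Proposition \ref{P:entropy}, and (iv) from Proposition \ref{P:test}. \qed

\end{document}
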